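\documentclass[a4paper,11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\DHR}{\mathrm{DHR}(A_\bullet)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ip}[2]{\langle #1 \,|\, #2 \rangle}

\title{A short proof of the structure theorem for DHR bimodules of abstract spin chains}
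\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hataishi, Jaklitsch, Jones and Yamashita gave conditions under which the DHR bimodules of an abstract spin chain form a fusion category, a modular category, and a Drinfeld center.
We give a short proof of all three statements.
It rests on one formula for the monodromy and one orthogonality relation for the conditional expectation onto the two half-line algebras.
We also show that weak algebraic Haag duality alone makes the DHR category closed under duals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The observables of a quantum spin chain that commute with a global symmetry need not factorize over the sites, and the same is true of the boundary observables of a topologically ordered system in the plane.
Both are described by \emph{abstract spin chains}, that is, by local nets $A_\bullet$ of finite-dimensional C$^*$-algebras over $\bZ$.
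Building on work of Nill and Szlach\'anyi~\cite{NS}, Jones~\cite{Jon} attached to such a net a braided C$^*$-tensor category $\DHR$ of localizable bimodules, a lattice counterpart of the category of superselection sectors.

For conformal nets, Kawahigashi, Longo and M\"uger~\cite{KLM} deduced finiteness and modularity of the category of sectors from a finite index condition.
Hataishi, Jaklitsch, Jones and Yamashita~\cite{HJJY} found a lattice version of this result, in which the category is moreover the Drinfeld center of a category $\cC_-$ of bimodules over a half-line.
Their theorem is part of the operator algebraic description of fusion category symmetry on the lattice, see~\cite{JY}.

The proof in~\cite{HJJY} cuts the chain at the origin and studies the inclusion of $B_0 = A_- \otimes A_+$, generated by the two half-lines, in the quasi-local algebra $A$.
It decomposes $A$ as a C$^*$-algebra object in a product $\cC_- \boxtimes \cC_+$ of half-line categories, and obtains finiteness from the index theory of~\cite{KPW}.
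To reach the center, it constructs a tensor equivalence between $\cC_-$ and the opposite of $\cC_+$, finds the irreducible summands of $A$, and identifies the basic extension $B_1 = \langle A, e \rangle$ with the canonical Lagrangian algebra of $\cZ(\cC_-)$.

The proof given here needs none of these steps.
Their place is taken by two observations.
First, composing the expectation $E \colon A \to B_0$ with a state on $A_+$ shows that disjoint $A_-$-bimodules have orthogonal images in $A$ (Lemma~\ref{lem:orth}).
This bounds the number of simple objects of $\cC_-$ at once.
Second, the monodromy with the single vector $e \in B_1$ can be tested on any object of $\cC_-$, and by the same orthogonality it is trivial only if the object contains the unit (Proposition~\ref{prop:detect}).
Applied to a transparent DHR bimodule, this test leads to modularity.
Applied to an object of $\cZ(\cC_-)$ centralizing $\DHR$, it shows that $\DHR$ is the whole center.
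We obtain the theorem of~\cite{HJJY} under its original hypotheses.

\begin{theorem}[{\cite[Theorem 1.1]{HJJY}}]\label{thm:main}
Consider an abstract spin chain $A_\bullet$ satisfying the standing assumptions (Conditions~\ref{cond:haag}--\ref{cond:half}) and charge-transporter generation (Condition~\ref{cond:gen}).
\begin{enumerate}
\item Rationality (Condition~\ref{cond:rat}) implies that $\DHR$ is a unitary fusion category.
\item Rationality and local alignment (Condition~\ref{cond:align}) imply that $\DHR$ is a unitary modular category.
\item Rationality, local alignment and algebraic Haag duality imply that $\DHR \simeq \cZ(\cC_-)$ as braided categories. In particular, $\DHR$ is then Witt trivial.
\end{enumerate}
\end{theorem}

Part (1) includes the assertion that $\DHR$ is closed under duals.
In~\cite[Appendix A]{HJJY} this is derived from charge-transporter generation at every cut point.
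We prove it from weak algebraic Haag duality alone, by counting multiplicities.

Several ideas below are not ours.
From~\cite{HJJY} we take the half-line modules and their pairing into $A$, the functor to the center and the argument for its fullness, the use of the Jones projection against charge transporters, and the reduction of (3) to the triviality of a centralizer.
The relation between monodromy and charge transporters appears for continuous nets in~\cite{Mug99,KLM}.
The construction of the braiding is that of~\cite{Jon}, and the description of localizability used in the appendix is~\cite[Lemma 2.13]{JNP}.
Whatever we need from these sources is proved again here, except for the naturality and hexagon identities of the DHR braiding.
The general results on tensor categories that we quote are listed in Section~\ref{sec:cat}.

Section~\ref{sec:prelim} fixes the setting.
Section~\ref{sec:half} introduces $\cC_-$ and contains the two observations above.
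Section~\ref{sec:center} deduces the three parts of Theorem~\ref{thm:main}, and Appendix~\ref{sec:dual} treats duals.

\section{Spin chains and their bimodules}\label{sec:prelim}

\subsection{Regularity conditions}

By an interval we mean a finite interval $I \subset \bZ$.
Its length is its number of points, and $I^{+R}$ is its $R$-neighborhood.
An \emph{abstract spin chain} $A_\bullet$ consists of finite-dimensional C$^*$-algebras $A_I$ with compatible unital inclusions $A_I \subset A_J$ for $I \subset J$, such that the algebras of disjoint intervals commute.
We write $A$ for the inductive limit, and call the elements of $\bigcup_I A_I$ \emph{local}.
For $F \subset \bZ$, the C$^*$-algebra generated by the $A_I$ with $I \subset F$ is denoted by $A_F$.
Put
\[
A_- = A_{(-\infty,-1]}, \qquad A_+ = A_{[0,\infty)}, \qquad B_0 = A_- \vee A_+.
\]
The next three conditions are standing assumptions in~\cite[Sections 3.2 and 4]{HJJY}, and we keep them in force throughout.

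\begin{condition}[Weak algebraic Haag duality]\label{cond:haag}
For some integers $K, R \ge 0$, we have $A_{I^c}' \cap A \subset A_{I^{+R}}$ whenever $I$ has length at least $K$.
\emph{Algebraic Haag duality} is the case $R = 0$.
\end{condition}

\begin{condition}[Covering property]\label{cond:cover}
For some integer $L > 0$, we have $A_{I \cup J} = A_I \vee A_J$ whenever the intervals $I$ and $J$ share at least $L$ points.
\end{condition}

\begin{condition}[Half-line algebras]\label{cond:half}
The algebras $A_\pm$ have trivial centers, and multiplication identifies $A_- \otimes A_+$ with $B_0$.
\end{condition}

A central element of $A$ lies in $A_-$, by Condition~\ref{cond:haag} for an interval far to the left, so it is a scalar.
If $z$ is central in $B_0$, then each slice $(\id \otimes \phi)(z)$ by a state $\phi$ of $A_+$ is central in $A_-$, hence $z \in 1 \otimes A_+$ and $z$ is again a scalar.
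Thus $A$ and $B_0$ have trivial centers.

\begin{condition}[Rationality]\label{cond:rat}
There is a conditional expectation $E \colon A \to B_0$ of finite index in the sense of~\cite{Wat}: finitely many $w_k \in A$ satisfy $a = \sum_k w_k E(w_k^* a)$ for all $a \in A$.
\end{condition}

In this case $A$ is a $B_0$-correspondence ${}_{B_0}A_{B_0}$ with inner product $E(a^* a')$.
The \emph{basic extension} $B_1$ is the C$^*$-algebra of operators on this module generated by $A$ and the projection $e \colon a \mapsto E(a)$.
It is an $A$-correspondence through the dual expectation $B_1 \to A$.
All we use about $e$ is that, for $a \in A$,
\begin{equation}\label{eq:jones}
a e = e a \quad \Longleftrightarrow \quad a \in B_0.
\end{equation}
The forward implication follows by applying both sides to $1 \in A$, and the converse is the $B_0$-linearity of $E$.

\subsection{DHR bimodules and the braiding}

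Inner products on correspondences are linear in the second variable, and morphisms are adjointable bimodule maps.
A \emph{basis} of a correspondence $X$ is a finite family $(\xi_i)_i$ with $x = \sum_i \xi_i \ip{\xi_i}{x}$ for all $x \in X$.
A right module map whose domain has a basis is automatically adjointable.
We write $\boxtimes$ for relative tensor products, and for $x \in X$ we define $L_x^* \colon X \boxtimes Y \to Y$ by $L_x^*(x' \boxtimes y) = \ip{x}{x'} y$.

Let $X$ be an $A$-correspondence and $D \subset A$ a subalgebra.
A vector $x \in X$ is \emph{$D$-central} if $a x = x a$ for all $a \in D$.
It is \emph{localized} in an interval $I$ if it is $A_{I^c}$-central, and \emph{local} if it is localized in some interval.
The inner product of two $A_{I^c}$-central vectors commutes with $A_{I^c}$, so
\begin{equation}\label{eq:loc}
\ip{x}{y} \in A_{I^{+R}} \qquad \text{if $x, y$ are localized in an interval $I$ of length at least $K$.}
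\end{equation}
We write $x \ll y$ if $x$ and $y$ are localized in intervals $I$ and $J$ such that $I^{+R}$ lies strictly to the left of $J$.

\begin{definition}
A \emph{DHR bimodule} is a dualizable $A$-correspondence which has a basis localized in $I$ for every sufficiently long interval $I$.
The full subcategory of these correspondences is $\DHR$.
\end{definition}

Unions, projections and products of localized bases are localized bases, so $\DHR$ is closed under direct sums, subobjects and tensor products.
Its unit $A$ is simple, and by Proposition~\ref{prop:dual} it is closed under duals.

\begin{condition}[Local alignment]\label{cond:align}
The chain is rational, and $B_1$ belongs to $\DHR$.
\end{condition}

We construct the braiding in a form that also applies to duals.

\begin{lemma}\label{lem:flip}
Let $X$ be a DHR bimodule and $M$ an $A$-correspondence whose local vectors are dense.
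There is a unique isometric bimodule map $\beta_{M,X} \colon M \boxtimes X \to X \boxtimes M$ such that $\beta_{M,X}(m \boxtimes x) = x \boxtimes m$ whenever $m \ll x$.
\end{lemma}

\begin{proof}
Take finitely many pairs $m_k \ll x_k$, and a basis $(\xi_i)_i$ of $X$ localized far to the right of all these vectors.
By~\eqref{eq:loc}, the element $t_{ik} = \ip{\xi_i}{x_k}$ commutes with $m_k$, so
\[
m_k \boxtimes x_k = \sum_i (m_k \boxtimes \xi_i) t_{ik}, \qquad x_k \boxtimes m_k = \sum_i (\xi_i \boxtimes m_k) t_{ik}.
\]
Also by~\eqref{eq:loc},
\[
\ip{m_k \boxtimes \xi_i}{m_l \boxtimes \xi_j} = \ip{m_k}{m_l} \ip{\xi_i}{\xi_j} = \ip{\xi_i \boxtimes m_k}{\xi_j \boxtimes m_l}.
\]
Hence the flip preserves inner products, and extends to the closed right submodule generated by the vectors $m \boxtimes x$ with $m \ll x$.

Now let $a \in A$ and $m \in M$ be local, and choose $(\xi_i)_i$ far to the right of both.
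Every $m \boxtimes x$ is a right $A$-linear combination of the $m \boxtimes \xi_i$, so the submodule is all of $M \boxtimes X$.
Left linearity follows from $\beta_{M,X}(a m \boxtimes \xi_i) = \xi_i \boxtimes a m = a \xi_i \boxtimes m$.
\end{proof}

When $M$ is also a DHR bimodule, $\beta_{M,X}$ maps a basis to a basis and is unitary.
These unitaries are the braiding of $\DHR$ from~\cite[Theorem 3.13]{Jon}.
We denote the monodromy by $\mu_{X,Y} = \beta_{Y,X} \beta_{X,Y}$.

\subsection{Tensor categories}\label{sec:cat}

A dual $\bar X$ of an object $X$ comes with morphisms $\ev \colon \bar X \boxtimes X \to 1$ and $\coev \colon 1 \to X \boxtimes \bar X$ solving the conjugate equations.
Objects of $\cZ(\cC)$ are pairs $(Z, \sigma)$ with a unitary half-braiding $\sigma_W \colon Z \boxtimes W \to W \boxtimes Z$, and the braiding of $(Z, \sigma)$ with $(Z', \sigma')$ is $\sigma_{Z'}$.
The \emph{centralizer} $\cK'$ of a subcategory $\cK$ of a braided category consists of the objects having trivial monodromy with all objects of $\cK$.
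Besides Frobenius reciprocity, we use the following facts.
\begin{itemize}
\item[(F1)] In a C$^*$-tensor category with simple unit, direct sums and subobjects, a dualizable object has a finite-dimensional endomorphism algebra and its subobjects are dualizable~\cite{LR}.
\item[(F2)] The center of a unitary fusion category is a unitary modular category, in particular a fusion category~\cite[Theorem 1.2 and Section 6]{MugII}.
\item[(F3)] A unitary braided fusion category is modular if and only if the unit is the only simple object centralizing the whole category~\cite[Corollary 2.16]{Mug03}.
\item[(F4)] If $\cK$ is a full tensor subcategory of a modular category, closed under direct sums, subobjects and duals, then $\cK'' = \cK$~\cite[Theorem 3.2]{Mug03}.
\end{itemize}

\section{The half-line category}\label{sec:half}

\subsection{Restriction to a half-line}

Given a DHR bimodule $X$, choose a basis $(\xi_i)_i$ localized in an interval contained in $(-\infty, -R-L-1]$, and put $X_- = \sum_i \xi_i A_-$.
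The vectors of $X_-$ are $A_+$-central.

\begin{lemma}\label{lem:half}
The space $X_-$ contains every vector of $X$ localized in an interval contained in $(-\infty, -R-1]$.
It is an $A_-$-correspondence with basis $(\xi_i)_i$, and does not depend on this basis.
The assignment $X \mapsto X_-$ is a faithful unitary tensor functor.
\end{lemma}

\begin{proof}
If $x$ is localized as stated, then $\ip{\xi_i}{x} \in A_-$ by~\eqref{eq:loc}, so $x \in X_-$.
This gives independence of the basis.
It also gives $\ip{\xi_i}{\xi_j} \in A_-$, so $X_-$ is a Hilbert $A_-$-module with basis $(\xi_i)_i$.
By Condition~\ref{cond:cover}, $A_-$ is generated by $A_{[-R-L,-1]}$ and the algebras $A_{[-n,-R-1]}$.
An element $a$ of the former commutes with $\xi_i$, and for $a$ in one of the latter the first assertion applies to $a \xi_i$.
Hence $A_- X_- \subset X_-$.

A morphism $X \to Y$ preserves localization, so it maps $X_-$ into $Y_-$, and it is determined by its values on the $\xi_i$.
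Finally, the natural isometry $X_- \boxtimes_{A_-} Y_- \to X \boxtimes_A Y$ has range $(X \boxtimes Y)_-$, because it maps a product of localized bases to a localized basis.
\end{proof}

We identify $X_- \boxtimes Y_-$ with $(X \boxtimes Y)_-$.
Symmetrically, a basis localized in $[R+L, \infty)$ generates an $A_+$-correspondence $X_+ \subset X$ of $A_-$-central vectors.
The elements $\ip{x}{x'}$ with $x \in X_-$ and $x' \in X_+$ are the \emph{charge transporters} of $X$.

\begin{condition}[Charge-transporter generation]\label{cond:gen}
As a C$^*$-algebra, $A$ is generated by $B_0$ and the charge transporters of all DHR bimodules.
\end{condition}

\begin{definition}
The \emph{half-line category} $\cC_-$ is the full subcategory of $A_-$-correspondences formed by the direct summands of the $X_-$, for $X \in \DHR$.
\end{definition}

The unit $A_-$ is simple, and $(\bar X)_-$ is dual to $X_-$.
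By (F1), $\cC_-$ is a rigid semisimple C$^*$-tensor category.
Its objects have bases, and a morphism $A_- \to U$ is the same thing as a $B_0$-central vector of $U \subset X_-$.

\subsection{Orthogonality and finiteness}

In this subsection the chain is rational.

\begin{lemma}\label{lem:orth}
Let $U, V \in \cC_-$ satisfy $\Hom(V, U) = 0$, and let $f \colon U \to A$ and $g \colon V \to A$ be $A_-$-bimodule maps.
Then $E(f(u)^* g(v)) = 0$ for all $u \in U$ and $v \in V$.
\end{lemma}

\begin{proof}
For a state $\phi$ of $A_+$, consider the $A_-$-bimodule map $E_\phi = (\id \otimes \phi) E \colon A \to A_-$.
Choose a basis $(u_i)_i$ of $U$ and put $h(v) = \sum_i u_i E_\phi(f(u_i)^* g(v))$.
Then
\[
\ip{u}{h(v)} = E_\phi(f(u)^* g(v)),
\]
and this formula shows that $h \colon V \to U$ is a bimodule map.
Thus $h = 0$.
The claim follows because the slice maps $\id \otimes \phi$ separate the points of $B_0$.
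\end{proof}

\begin{proposition}\label{prop:finite}
The category $\cC_-$ is a unitary fusion category.
\end{proposition}

\begin{proof}
The correspondence ${}_{B_0}A_{B_0}$ is its own dual: the map $a \boxtimes a' \mapsto E(a a')$ and its adjoint $1 \mapsto \sum_k w_k \boxtimes w_k^*$ solve the conjugate equations.
By (F1), $\End({}_{B_0}A_{B_0})$ is finite-dimensional.

Let $U \subset X_-$ be simple, and let $W \subset X \boxtimes \bar X$ be the closed span of the vectors $u \boxtimes x$ with $u \in U$ and $x \in (\bar X)_+$.
Since $u$ is $A_+$-central and $x$ is $A_-$-central, $W$ is a $B_0$-correspondence, and a product of bases of $U$ and $(\bar X)_+$ is a basis of $W$.
So $\coev^*$ restricts to a morphism
\[
f_U \colon W \to {}_{B_0}A_{B_0}.
\]
It is nonzero.
Indeed, for $u \neq 0$ the conjugate equations show that the right $A$-module map $\coev^*(u \boxtimes \cdot)$ on $\bar X$ is nonzero, and $(\bar X)_+$ contains a basis of $\bar X$.

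For fixed $x$, the map $u \mapsto f_U(u \boxtimes x)$ is an $A_-$-bimodule map $U \to A$.
Lemma~\ref{lem:orth} therefore gives $f_U^* f_V = 0$ for nonisomorphic simple objects $U$ and $V$.
Thus the $f_U f_U^*$, one for each isomorphism class, are nonzero and mutually orthogonal positive elements of $\End({}_{B_0}A_{B_0})$.
There can be only finitely many of them.
\end{proof}

\subsection{Monodromy with a central vector}

A $B_0$-central vector is localized in the one-point interval $\{-1\}$, which makes its monodromy easy to compute.

\begin{lemma}\label{lem:mono}
Let $X, Y \in \DHR$, let $x \in X_-$, and let $y \in Y$ be $B_0$-central.
Then
\begin{equation}\label{eq:flip}
\beta_{X,Y}(x \boxtimes y) = y \boxtimes x.
\end{equation}
If $\mu_{X,Y}$ fixes $x \boxtimes y$, then $y$ commutes with $\ip{x'}{x}$ for every $x' \in X_+$.
\end{lemma}

\begin{proof}
Choose localized bases $(\xi_i)_i$ of $X_-$ and $(\eta_j)_j$ of $X_+$ with $\xi_i \ll y \ll \eta_j$.
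Equation~\eqref{eq:flip} holds for $x = \xi_i$ by Lemma~\ref{lem:flip}, and then for all $x \in X_-$ because $y$ is $A_-$-central.
Expanding $x$ in the basis $(\eta_j)_j$ of $X$, we get
\[
\mu_{X,Y}(x \boxtimes y) = \beta_{Y,X}(y \boxtimes x) = \sum_j \eta_j \boxtimes y \ip{\eta_j}{x}.
\]
As $\ip{x'}{\eta_j} \in A_+$ commutes with $y$, the map $L_{x'}^*$ sends this vector to $y \ip{x'}{x}$.
It sends $x \boxtimes y$ to $\ip{x'}{x} y$.
\end{proof}

We use this lemma in two directions.

\begin{proposition}\label{prop:central}
Assume charge-transporter generation.
Let $y$ be a $B_0$-central vector of a DHR bimodule $Y$ such that $\mu_{X,Y}$ fixes $x \boxtimes y$ for all $X \in \DHR$ and $x \in X_-$.
Then $y$ is $A$-central.
\end{proposition}

\begin{proof}
For localized bases $(\xi_i)_i$ of $X_-$ and $(\eta_j)_j$ of $X_+$, the matrix $T = [\ip{\eta_j}{\xi_i}]_{j,i}$ is a partial isometry, and $T^* T$ and $T T^*$ have entries in $B_0$.
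Multiplying by $y$ entrywise, we have $T y = y T$ by Lemma~\ref{lem:mono}, and hence
\[
T^* y = T^* (T T^*) y = T^* y T T^* = (T^* T) y T^* = y T^*.
\]
So the closed algebra $\{a \in A \mid a y = y a\}$ contains $B_0$ and the entries of all the matrices $T$ and $T^*$.
By Condition~\ref{cond:gen} it is all of $A$.
\end{proof}

\begin{proposition}\label{prop:detect}
Assume local alignment.
Let $U$ be a nonzero direct summand of $X_-$ such that $\mu_{X,B_1}$ fixes $u \boxtimes e$ for all $u \in U$.
Then $U$ contains a nonzero $B_0$-central vector.
\end{proposition}

\begin{proof}
Since $X_+$ contains a basis of $X$, there is $x' \in X_+$ for which the $A_-$-bimodule map $g \colon U \to A$, $g(u) = \ip{x'}{u}$, is nonzero.
By Lemma~\ref{lem:mono} its values commute with $e$, so $E \circ g = g \neq 0$ by~\eqref{eq:jones}.
Lemma~\ref{lem:orth}, with the inclusion $A_- \to A$ as $f$, gives a nonzero morphism $U \to A_-$.
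Its adjoint is the required vector.
\end{proof}

\section{From the half-line to the center}\label{sec:center}

From now on the chain is rational and satisfies charge-transporter generation.

\subsection{The embedding and the fusion property}

\begin{proposition}\label{prop:embed}
For $X \in \DHR$, the restrictions $c^X_{Y_-} \colon X_- \boxtimes Y_- \to Y_- \boxtimes X_-$ of $\beta_{X,Y}$ extend to a half-braiding on $\cC_-$.
The resulting unitary braided functor
\[
F \colon \DHR \to \cZ(\cC_-), \qquad X \mapsto (X_-, c^X)
\]
is fully faithful.
\end{proposition}

\begin{proof}
Let $f \colon Y_- \to Y'_-$ be a morphism of $\cC_-$, and take a basis $(\eta_j)_j$ of $Y_-$ localized in $[-n, -1]$.
The vectors $f(\eta_j)$ commute with $A_{(-\infty,-n-1]}$, and they are $A_+$-central because they lie in $Y'_-$.
So they are localized in $[-n,-1]$ as well.
For a basis $(\xi_i)_i$ of $X_-$ localized far to the left of $-n$, both $(f \boxtimes \id) c^X_{Y_-}$ and $c^X_{Y'_-} (\id \boxtimes f)$ send $\xi_i \boxtimes \eta_j$ to $f(\eta_j) \boxtimes \xi_i$.
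Thus $c^X$ is natural for all morphisms of $\cC_-$, and extends to direct summands by restriction.
The naturality and hexagon identities of $\beta$ then say that $c^X$ is a half-braiding and that $F$ is a braided tensor functor.
It is faithful by Lemma~\ref{lem:half}.

By Frobenius reciprocity, it suffices to check fullness on morphisms $1 \to F(Y)$.
Such a morphism is a $B_0$-central vector $y \in Y_-$ with $\beta_{Y,X}(y \boxtimes x) = x \boxtimes y$ for all $X$ and all $x \in X_-$.
Together with~\eqref{eq:flip}, this says that $\mu_{X,Y}$ fixes $x \boxtimes y$.
By Proposition~\ref{prop:central}, $y$ is $A$-central, so it comes from a morphism $A \to Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The category $\DHR$ is rigid and has a simple unit, so it is semisimple by (F1).
It embeds fully into $\cZ(\cC_-)$, which has finitely many simple objects by Proposition~\ref{prop:finite} and (F2).
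\end{proof}

\subsection{Modularity}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $X$ be a simple object having trivial monodromy with every DHR bimodule.
Since $B_1$ is one of them, Proposition~\ref{prop:detect} gives a nonzero $B_0$-central vector in $X_-$.
By Proposition~\ref{prop:central} this vector is $A$-central, so $X \simeq A$.
Now apply (F3).
\end{proof}

\subsection{Triviality of the centralizer}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
The essential image $\cK$ of $F$ is a full tensor subcategory of the modular category $\cZ(\cC_-)$, closed under direct sums, subobjects and duals.
By (F4), it is enough to show that every simple object $(Z, \sigma)$ of $\cK'$ is the unit.
Realize $Z$ as a direct summand of some $X_-$.
That $(Z, \sigma)$ centralizes $F(Y)$ means
\begin{equation}\label{eq:cent}
\beta_{Y,X} \, \sigma_{Y_-} = \id \quad \text{on } Z \boxtimes Y_- \qquad (Y \in \DHR).
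\end{equation}

The vector $e$ is localized in $\{-1\}$ and $R = 0$, so $e \in (B_1)_-$ by Lemma~\ref{lem:half}.
It is therefore a morphism $1 \to (B_1)_-$ of $\cC_-$.
For $z \in Z$, the naturality of $\sigma$ and~\eqref{eq:flip} give
\[
\sigma_{(B_1)_-}(z \boxtimes e) = e \boxtimes z = \beta_{X,B_1}(z \boxtimes e).
\]
Applying $\beta_{B_1,X}$ and using~\eqref{eq:cent}, we see that $\mu_{X,B_1}$ fixes $z \boxtimes e$.
By Proposition~\ref{prop:detect}, $Z$ contains a nonzero $B_0$-central vector $z_0$.

For any $Y \in \DHR$ and $y \in Y_-$, we have $\beta_{Y,X}(y \boxtimes z_0) = z_0 \boxtimes y$ by~\eqref{eq:flip}, and so $\sigma_{Y_-}(z_0 \boxtimes y) = y \boxtimes z_0$ by~\eqref{eq:cent}.
Every object of $\cC_-$ is a summand of some $Y_-$.
Hence $z_0$ is a nonzero morphism $1 \to (Z, \sigma)$ in $\cZ(\cC_-)$, and $(Z, \sigma) \simeq 1$.
\end{proof}

\begin{remark}
Algebraic Haag duality was used only to know that $e$ belongs to $(B_1)_-$.
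\end{remark}

\appendix

\section{Closure under duals}\label{sec:dual}

Here we use only Condition~\ref{cond:haag}, through Lemma~\ref{lem:flip} and the finite dimensionality of $A_{I^c}' \cap A$.
The count at the end is adapted from the usual proof that an invariant subspace of a normal matrix is reducing.

\begin{proposition}\label{prop:dual}
If $X$ is a DHR bimodule, then so is $\bar X$.
\end{proposition}

\begin{proof}
Let $(\xi_i)_i$ be a basis of $X$ localized in an interval $I$ of length at least $K$.
We show that $\bar X$ also has a basis localized in $I$.

Write $\coev(1) = \sum_i \xi_i \boxtimes v_i$ with $v_i = L_{\xi_i}^* \coev(1)$.
As $\coev(1)$ is $A$-central, the $v_i$ are localized in $I$.
The conjugate equations give $v = \sum_i \ev(v \boxtimes \xi_i) v_i$ for all $v \in \bar X$, so the local vectors of $\bar X$ are dense.
Lemma~\ref{lem:flip} thus provides an injective bimodule map
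\begin{equation}\label{eq:inj}
\bar X \boxtimes X \to X \boxtimes \bar X.
\end{equation}

Put $D = A_{I^c}$, and work in the C$^*$-category of $D$-$A$-correspondences.
There, a basis of an $A$-correspondence $Y$ localized in $I$ is the same thing as a coisometry $A^{\oplus k} \to Y$.
The algebra $\End(A) = D' \cap A$ is finite-dimensional.
Choose a minimal projection $p_s$ in each of its matrix blocks, and put $M_s = p_s A$.
These are finitely many pairwise nonisomorphic simple objects, and $Y$ has a basis localized in $I$ if and only if it is a finite direct sum of copies of them.

In particular, the summand $M_s \boxtimes X = p_s X$ of $X$ is of the form $\bigoplus_t M_t^{\oplus N_{st}}$.
By Frobenius reciprocity, $\Hom(M_t, M_s \boxtimes \bar X) \simeq \Hom(M_t \boxtimes X, M_s)$ has dimension $N_{ts}$.
Hence
\[
M_s \boxtimes \bar X \simeq W_s \oplus \bigoplus_t M_t^{\oplus N_{ts}}
\]
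for some $W_s$.
For any $A$-correspondence $Y$, the space $\Hom(M_s, M_s \boxtimes Y)$ consists of the $D$-central vectors of $p_s Y p_s$.
So~\eqref{eq:inj} and Frobenius reciprocity give
\begin{align*}
\dim \End(M_s \boxtimes \bar X) &= \dim \Hom(M_s, M_s \boxtimes \bar X \boxtimes X) \\
&\le \dim \Hom(M_s, M_s \boxtimes X \boxtimes \bar X) = \dim \End(M_s \boxtimes X),
\end{align*}
and therefore
\[
\dim \End(W_s) + \sum_t N_{ts}^2 \le \sum_t N_{st}^2.
\]
Summing over $s$ forces $W_s = 0$ for all $s$.
Since $A$ is a finite direct sum of copies of the $M_s$, so is $\bar X = A \boxtimes \bar X$.
\end{proof}

\end{document}
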